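\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainteo}{Theorem 3.1}
\newtheorem*{sumteo}{Theorem 4.1}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{proposition}[Teo]{Proposition}
\newtheorem{theorem}[Teo]{Theorem}
\newtheorem{lemma}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Teo]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wE}{\widetilde E}
\newcommand{\wX}{\widetilde X}
\newcommand{\D}{{\mathcal D}}

\begin{document}

\keywords{Thin position, circle-valued Morse functions, Seifert surfaces}
\title[Circular thin position and minimal genus]{Circular thin position need not contain a minimal genus Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10, 57K30}

\begin{abstract}
A knot exterior is in \textit{circular thin position} when it carries a circle-valued Morse function whose level surfaces are as simple as possible. Manjarrez-Guti\'errez conjectured that a minimal genus Seifert surface always appears in such a position, and asked whether thin positions of two knots induce a thin position of their connected sum. We disprove the conjecture and answer the question in the negative. For every $n$ we construct a hyperbolic knot $K\subset S^3$ such that every Seifert surface in every circular thin position of $K$ has genus at least $g(K)+n$. It follows that circular width is not additive, and that the failure can be arbitrarily large. Both results hold whether or not local extrema and disconnected levels are allowed.
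\end{abstract}

\maketitle

\section{Introduction}

A Morse function on a 3-manifold sweeps it out by surfaces. Scharlemann and Thompson \cite{ST} showed that making these surfaces as simple as possible uncovers incompressible surfaces. For the exterior $E(K)$ of a knot it is natural to use functions with values in $S^1$, since then each regular level contains a Seifert surface. Such functions were studied by Pajitnov, Rudolph and Weber \cite{PRW}, who minimized the number of critical points. The corresponding handle decompositions appear in the work of Goda \cite{Go}.

In \cite{MG}, Manjarrez-Guti\'errez minimized the complexity of the levels instead, and so defined the \textit{circular width} and \textit{circular thin position} of $E(K)$. That paper raises two problems. The first, \cite[Remark 3.6]{MG}, is to show that a minimal genus Seifert surface always occurs in a circular thin position. This is true for fibered knots and for prime knots of at most ten crossings. Lamb and Weed \cite{LW} state it as a conjecture and obtain a partial result under a distance hypothesis. Circular widths of hyperbolic genus one knots are studied in \cite{EGR} and \cite{EGMR}.

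The second problem, in \cite[Section 4.1]{MG}, is whether the decomposition that $E(K_1\sharp K_2)$ inherits from thin positions of $E(K_1)$ and $E(K_2)$ is again thin. Eudave-Mu\~noz and Manjarrez-Guti\'errez \cite{EM} proved that it is when the two thin positions contain minimal genus Seifert surfaces.

The analogous problems for the number of critical points have been settled. Baker \cite{Ba} proved that the Morse-Novikov number is additive, and Baker and Manjarrez-Guti\'errez \cite{BM} found satellite knots for which it is not realized by a minimal genus Seifert surface. Their examples save critical points by starting from a surface of larger genus, which need not make the most complicated level any simpler.

We solve both problems about circular width. The main theorem is:

\begin{mainteo}
For every $n\geq 1$ there is a hyperbolic knot $K\subset S^3$ of genus $16n+3$ such that, in every circular thin position of $E(K)$, every Seifert surface contained in a level surface has genus at least $g(K)+n$.
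\end{mainteo}

As a consequence, the additivity theorem of \cite{EM} does not extend to all knots.

\begin{sumteo}
Let $K$ be the knot of Theorem 3.1. There is a hyperbolic knot $K'$ such that no decomposition of $E(K\sharp K')$ induced by circular thin positions of $E(K)$ and $E(K')$ is thin. The largest entry in the width of any such decomposition exceeds the largest entry of $cw(E(K\sharp K'))$ by at least $2n-1$.
\end{sumteo}

The idea is the following. We divide $E(K)$ into regions with Heegaard splittings of very large distance. A thin Morse function must then sweep out the regions one at a time, and while it sweeps one, the rest of the level surface has to wait. Many of the regions lie just below a minimal genus Seifert surface $R$. If $R$ is a level, then at some moment many of them have been swept and each waits inside a closed surface of its own. It is cheaper to join them through a region lying above $R$. But then a level crosses $R$, and $R$ cannot itself be a level. Splittings of large distance were used in a related way by Blair and Tomova \cite{BT} to show that Gabai's width of knots is not additive.

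Section \ref{section2} contains definitions and three lemmas on Morse functions and Heegaard splittings. In Section \ref{section3} we construct the knots and prove Theorem \ref{main}. Section \ref{section4} treats connected sums.

\section{Preliminaries}
\label{section2}

\subsection{Knots and surfaces}
All manifolds are orientable. We write $x(F)=-\chi(F)$.

\begin{definition}
Let $F$ be a compact surface with at most one boundary component. The \textit{complexity} $c(F)$ is the sum of $2\,\mathrm{genus}(F')-1$ over the components $F'$ of positive genus. The \textit{total genus} of $F$ is the sum of the genera of its components.
\end{definition}

Surgery along a disk does not increase $c$, and neither does discarding a component. A family of disjoint, pairwise non-isotopic, essential curves on $F$ has at most $2c(F)$ members.

Let $\wE$ be the infinite cyclic cover of $E(K)$ and let $\tau$ be the deck transformation that moves points towards the upper end.

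\begin{definition}
A \textit{cut} is a 3-dimensional submanifold $L\subset\wE$ that contains a neighborhood of the lower end, misses a neighborhood of the upper end, and whose frontier $\bd L$ is a compact surface with exactly one boundary component, a longitude.
\end{definition}

A lift of a connected Seifert surface is the frontier of a cut. Surgery on $\bd L$ along a disk gives the frontier of a new cut, obtained by adding or removing a neighborhood of the disk.

\subsection{Circle-valued Morse functions for knots}
A Morse function $f:E(K)\to S^1$ is \textit{regular} if it restricts to the fibration of $\bd E(K)$ by longitudes. We assume that its critical values are distinct. A regular level consists of one connected Seifert surface and possibly some closed surfaces. The regular sublevel sets of a lift $\tilde f:\wE\to\R$ are cuts.

Going around $S^1$, group the critical points into alternating runs of index at most $1$ and of index at least $2$. This is the \textit{circular handle decomposition} given by $f$. The level at the end of a run of index at most $1$ is a \textit{thick level}.

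\begin{definition}[\cite{MG}]
The \textit{width} of $f$ is the list of complexities of its thick levels, in non-increasing order. Widths are compared lexicographically. The least width is the \textit{circular width} $cw(E(K))$, and a function that attains it is a \textit{circular thin position}.
\end{definition}

We write $h(f)$ for the largest entry in the width of $f$. It is the largest complexity of a regular level, and a circular thin position minimizes it.

\begin{remark}
The decompositions displayed in \cite{MG} have only 1-handles and 2-handles. That paper also allows disconnected levels, and these require critical points of index $0$ or $3$. We do not need to choose between the two readings. Our upper bounds come from functions without local extrema, and our lower bounds hold for all regular Morse functions. So the theorems are true for any class of regular Morse functions that contains those without local extrema.
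\end{remark}

\begin{lemma}
\label{extrema}
Suppose that a regular Morse function has a connected regular level $F$, and that all its regular levels have total genus at most $G$. Then there is a regular Morse function without local extrema that has $F$ as a level, and all of whose regular levels are connected and of genus at most $G$.
\end{lemma}
\begin{proof}
Cut along $F$ to get a real-valued function on a connected cobordism. Suppose it has a local minimum. Let $p$ be the lowest point of index $1$ that joins two components of a sublevel set. Each of the two contains either a single local minimum or the bottom copy of $F$. Let $p'$ be the higher of the minima involved. For a generic gradient-like field, one descending trajectory of $p$ ends at $p'$ and the other passes below the level of $p'$. Lower $p$ to just above $p'$ and cancel the pair \cite{Mi}. Each new level is an old level, possibly with a tube joining two different components, so the total genus has not increased.

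Remove all minima in this way, and then all maxima. A closed component of a level would now bound a compact submanifold of the cobordism, which would contain a local extremum. So all levels are connected.
\end{proof}

\subsection{Heegaard splittings}
Let $\Omega$ be a compact 3-manifold with connected boundary. A \textit{Heegaard splitting} is a decomposition $\Omega=H\cup_T V$, where $H$ is a handlebody and $V$ is a compression body with $\bd_-V=\bd\Omega$. A \textit{meridian} of $H$ is an essential curve in $T$ that bounds a disk in $H$. We write $\D(H)$ for the set of meridians, and likewise $\D(V)$. The \textit{distance} of the splitting is the distance from $\D(H)$ to $\D(V)$ in the curve graph of $T$ \cite{He}. If it is at least $2$, then $\bd\Omega$ is incompressible in $\Omega$ \cite{CG}.

The next lemma is a version, for manifolds with boundary, of the theorems of Minsky, Moriah and Schleimer \cite{MMS} and of Campisi and Rathbun \cite{CR} on knots of high distance. The proof follows their strategy. For measured laminations we refer to \cite{FLP}.

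\begin{lemma}
\label{arc}
Let $\Omega_0$ have connected boundary of positive genus and a Heegaard splitting of genus $g_0$. For every $g_1\geq g_0+2$ and every $d$ there is a properly embedded arc in $\Omega_0$ whose exterior has a Heegaard splitting of genus $g_1$ and distance greater than $d$.
\end{lemma}
\begin{proof}
Stabilize to get a splitting $H\cup_TV$ of genus $g_1$. Let $a$ and $a'$ bound the cocores of two of the new 1-handles of $V$. Extend the core of the first handle vertically to $\bd_-V$ and drill it out, obtaining a compression body $V'\subset V$. Let $\Gamma$ be the group generated by the Dehn twists about meridians of $V$. Every $\theta\in\Gamma$ extends over $V$, and carries $V'$ to the exterior in $V$ of an arc. So it suffices to find $\theta\in\Gamma$ with $\theta\D(V')$ far from $\D(H)$.

\textit{Step 1. Let $\mu$ be a multicurve disjoint from $a$, with no component isotopic to $a$. Then $\mu$ is a projective limit of meridians of $V$.} If a curve $y$ meets $a$ once, then $\bd N(a\cup y)$ is a meridian of $V$. Choose $y$ to meet every component of $\mu$ essentially; then so does $\bd N(a\cup y)$. Twisting along the components of $\mu$ fixes $a$, so it produces meridians of the same form. For suitable powers of the twists these converge to $\mu$.

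The same holds for $a'$. Hence every essential curve meets some meridian of $V$, and $\Gamma$ preserves no multicurve. An infinite group of mapping classes that preserves no multicurve contains a pseudo-Anosov element \cite{Iv}. Let $\psi\in\Gamma$ be one, with attracting and repelling laminations $\lambda^+$ and $\lambda^-$.

\textit{Step 2. There are open sets $O,O'\subset PML(T)$, each containing a meridian of $V$, such that $O$ misses $\D(H)$ and $O'$ misses $\D(V')$.} The curve $a$ meets a meridian of $H$ once, and any two such curves differ by a homeomorphism of $H$. So we can write $H=P\times I$ with $a$ a non-separating curve in $P\times\{1\}$. Arcs that cut $P$ into hexagons give meridians of $H$ that cut $T$ into pairs of pants. Let $O$ be the set of laminations whose intersection numbers with the three cuffs of each pair of pants satisfy the strict triangle inequalities. A meridian of $H$ either misses the cuffs or, by an outermost arc argument, contains an essential arc running from one cuff of a pair of pants to itself. So it is not in $O$. The multicurve $\bd P\times\{1/2\}$ meets each cuff twice, so it is in $O$. By Step 1, $O$ contains a meridian of $V$.

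For $V'$, choose disjoint meridians that cut $T$ into pairs of pants and a once-punctured copy $T_0$ of $\bd_-V'$ containing $a$. Define $O'$ by the same inequalities. An outermost arc of a meridian of $V'$ cannot lie in $T_0$, since $\bd_-V'$ is incompressible in $V'$. So $O'$ misses $\D(V')$. Now take one arc joining each two cuffs in each pair of pants, and one essential arc in $T_0$ that misses $a$. These fit together into a multicurve in $O'$ to which Step 1 applies.

\textit{Step 3.} High powers $u,v\in\Gamma$ of the twists about the meridians found in Step 2 satisfy $u\lambda^+\in O$ and $v\lambda^-\in O'$. We claim that $\theta=u\psi^jv^{-1}$ works for large $j$. If not, there are paths of a fixed length from $\psi^jz_j$ to $w_j$ for infinitely many $j$, where $z_j\in v^{-1}\D(V')$ and $w_j\in u^{-1}\D(H)$. The $z_j$ stay outside a neighborhood of $\lambda^-$, so $\psi^jz_j\to\lambda^+$. The only projective lamination having zero intersection number with $\lambda^+$ is $\lambda^+$ itself. So the successive vertices of the paths all converge to $\lambda^+$, and in particular $w_j\to\lambda^+$. This is impossible, since the $w_j$ avoid the neighborhood $u^{-1}O$ of $\lambda^+$.
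\end{proof}

A splitting gives a \textit{sweep-out} of $\Omega$ by copies $T_s$ of $T$, for $0<s<1$. As $s\to0$ they collapse to a spine of $H$, and as $s\to1$ to the union of $\bd\Omega$ with some arcs. Surfaces will always be in general position with respect to sweep-outs. The following bound is of a well known type; see \cite{Ha} and \cite{BS}. We prove it since we need it for compressible and disconnected surfaces.

\begin{lemma}
\label{distance}
Suppose that $\Omega$ lies in the interior of a 3-manifold $M$, and that $\bd\Omega$ is incompressible in $M$. Let $F$ be a compact surface properly embedded in $M$, with at most one boundary component. If the splitting has distance greater than $2c(F)+4$, then some $T_s$ meets $F$ transversely and only in curves that are inessential in $T_s$.
\end{lemma}
\begin{proof}
Suppose not. The tangencies with $F$ divide $(0,1)$ into intervals. Let $\mathcal C_0,\dots,\mathcal C_p$ be the corresponding sets of curves of $F\cap T_s$ that are essential in $T_s$. All are nonempty, and the curves of two consecutive sets can be made disjoint in $T$. The curves of $\mathcal C_0$ are meridians of $H$, and those of $\mathcal C_p$ are disjoint from a meridian of $V$.

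Let $i$ be the last index such that $\mathcal C_i$ contains a meridian of $H$. Let $j\geq i$ be the first index such that $\mathcal C_j$ contains a curve at distance at most $1$ from $\D(V)$. If $j\leq i+2$ the distance is at most $3$, so assume $j>i+2$. For $i<l<j$ the curves of $\mathcal C_l$ are essential in $F$. Otherwise an innermost one would bound a disk on one side of $T_s$, and since $\bd\Omega$ is incompressible it would be a meridian of $H$ or $V$.

Take one level in each of the intervals $i+1,\dots,j-1$, and let $T'$ and $T''$ be the first and the last. Suppose that curves $z\in \mathcal C_l$ and $z'\in\mathcal C_{l'}$, with $i+1<l,l'<j-1$, cobound an annulus in $F$. A curve of $T'\cup T''$ that is inessential in this annulus is inessential in $T$, so the disk it bounds can be replaced by a disk in $T'\cup T''$. Following the annulus from $z$, we find that $z$ is homotopic in $T$ either to $z'$ or to a curve of $\mathcal C_{i+1}\cup\mathcal C_{j-1}$. Hence $\mathcal C_{i+1}\cup\dots\cup\mathcal C_{j-1}$ contains at most $2c(F)$ vertices of the curve graph other than those of $\mathcal C_{i+1}\cup\mathcal C_{j-1}$. It therefore contains a path from $\mathcal C_{i+1}$ to $\mathcal C_{j-1}$ of length at most $2c(F)+1$. The distance is then at most $2c(F)+4$, a contradiction.
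\end{proof}

\section{Thin positions without minimal genus Seifert surfaces}
\label{section3}

We can now state the main theorem.

\begin{theorem}
\label{main}
For every $n\geq 1$ there is a hyperbolic knot $K\subset S^3$ of genus $16n+3$ such that, in every circular thin position of $E(K)$, every Seifert surface contained in a level surface has genus at least $g(K)+n$.
\end{theorem}

The proof will follow from an upper bound and a lower bound for $h$, Propositions \ref{upper} and \ref{lower}. We first describe a class of knots for which $h$ can be estimated by counting.

\begin{definition}
A \textit{book} for $K$ is a 2-complex in $E(K)$ obtained from a Seifert surface $R$ by attaching compact surfaces along disjoint curves in the interior of $R$, the \textit{bindings}. The bindings cut the complex into \textit{pages}, which are required to have negative Euler characteristic. Let $X$ be a regular neighborhood of the union of the book and $\bd E(K)$. The closures of the components of $E(K)\setminus X$ are the \textit{regions}.

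The book is \textit{$\Lambda$-rigid} if each region $\Omega$ has a Heegaard splitting of genus $g_\Omega\geq5$ and distance greater than $2\Lambda+4$.
\end{definition}

Each region has connected boundary, since $X\cup N(K)$ is connected. The regions miss $R$, so they lift to $\wE$. We fix sweep-outs of the regions and lift them too. Let $\wX\subset\wE$ be the preimage of $X$.

The manifold $X$ is a union of thickened pages, solid tori around the bindings, and a collar of $\bd E(K)$, glued along annuli. Each solid torus contains at least three of the annuli, and they are longitudinal. So no piece contains a disk that meets the annuli in a single spanning arc. An outermost arc argument shows that $X$ is irreducible and that the boundaries of the regions are incompressible in $X$. If the book is rigid, these boundaries are therefore incompressible in $E(K)$, and Lemma \ref{distance} applies in $E(K)$ and in $\wE$.

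A surface in $X$ or $\wX$ is \textit{standard} if it is a union of parallel copies of pages, called \textit{sheets}, and of annuli in the solid tori and the collar, and if every component contains a sheet. If $Z$ is standard and has one boundary component, then
\begin{equation}
\label{count}
c(Z)=\sum_{\text{sheets }P}x(P)\;+\;\#\{\text{closed components of }Z\}.
\end{equation}

Let $Z$ be a compact incompressible surface in $X$ or $\wX$, without spheres, whose boundary is empty or one longitude. Isotope it to meet the gluing annuli minimally. Its pieces are then incompressible, so they are sheets in the thickened pages \cite[Section 3]{Wa}, and annuli elsewhere. Thus $Z$ is standard, except possibly for tori parallel to $\bd E(K)$.

\begin{lemma}
\label{hyp}
A knot with a $1$-rigid book is hyperbolic.
\end{lemma}
\begin{proof}
By Lemma \ref{distance}, an incompressible torus can be isotoped off a Heegaard surface of each region, and hence into $X$. It contains no sheet, so it is boundary parallel. The knot is neither a torus knot nor trivial, because the boundary of a region is a closed incompressible surface of negative Euler characteristic. So it is hyperbolic by \cite{Th}.
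\end{proof}

From now on the book is $\Lambda$-rigid, and we also use the word region for a lift of a region to $\wE$.

\begin{definition}
A region is \textit{low} for a cut $L$ if some $T_s$, apart from an open disk, lies in the interior of $L$. It is \textit{high} if some $T_s$, apart from an open disk, lies outside $L$. It is \textit{spanned} if it is both low and high.
\end{definition}

These conditions persist under small perturbations. If $L\subset L'$, then a region that is low for $L$ is low for $L'$, and a region that is high for $L'$ is high for $L$. By Lemma \ref{distance}, if $c(\bd L)\leq\Lambda$ then every region is low or high.

\begin{lemma}
\label{reduce}
Let $L$ be a cut with $c(\bd L)\leq\Lambda$. There is a standard surface $Z\subset\wX$, with one boundary component, such that:
\begin{enumerate}
\item $c(\bd L)\geq c(Z)+\sum(2g_\Omega-1)$, the sum being over the spanned regions;
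\item if a page lies between two regions that are not spanned, then $Z$ has an odd number of sheets of that page exactly when one of the regions is low and the other is high.
\end{enumerate}
\end{lemma}
\begin{proof}
In each region choose a level $T_s$ showing that it is low or high. In a spanned region choose one of each kind. Only finitely many of these levels meet $\bd L$, and each meets it inside a disk. Do surgery along innermost subdisks until every chosen level lies inside or outside the cut, according to its kind.

Between the two levels of a spanned region $\Omega$, the new frontier is homologous to $T$. So one of its components there projects to $T$ with nonzero degree, and has genus at least $g_\Omega$.

In each region, discard all components on the handlebody side of the chosen level nearest to $\bd\Omega$. Do surgery along the meridian disks of the remaining compression bodies, and discard the components that lie in balls. What is left can be pushed into $\wX$. Compress it fully there, discard spheres, and isotope it to a standard surface $Z$. This gives (1). The surface $Z$ is the frontier of a cut that contains the regions that are only low and misses the regions that are only high. This gives (2).
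\end{proof}

The next lemma is an adaptation of Johnson's spanning argument \cite{Jo}.

\begin{lemma}
\label{span}
Let $\varphi:\wE\to\R$ be a smooth function whose critical points in $\varphi^{-1}[-b,b]$ are non-degenerate and have distinct values. Suppose that the regular sublevel sets $L_t$, for $-b\leq t\leq b$, are cuts with $c(\bd L_t)\leq\Lambda$. Let $\Omega$ be a region that is high for $L_{-b}$ and low for $L_b$. Then, after a generic small perturbation of $\varphi$, the region $\Omega$ is spanned by $L_t$ for all $t$ in an open interval.
\end{lemma}
\begin{proof}
A small perturbation does not change the topology of the regular levels. Consider the graphic \cite{RS}, \cite{KS}, which is the closure of the set of $(s,t)$ for which $T_s$ is tangent to $\bd L_t$. Its vertices are its crossings, its cusps, its endpoints on $s=0$ and $s=1$, and the points where it is tangent to a line $t=\mathrm{const}$. Generically there are finitely many vertices, they have distinct $t$-coordinates, and at most four edges meet at each. Crossing an edge changes the genus of $T_s\cap L_t$ by at most one.

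Let $t_+$ be the supremum of the $t$ for which $\Omega$ is high, and let $t_-$ be the infimum of those for which it is low. If $t_-<t_+$ we are done. If $t_+<t_-$, a generic value between them contradicts Lemma \ref{distance}.

Suppose that $t_+=t_-$. The set of $(s,t)$ showing that $\Omega$ is high is a union of complementary regions of the graphic, so its closure attains the value $t_+$ at a vertex. The same is true for the set showing that $\Omega$ is low. The two vertices coincide, so near one vertex the genus of $T_s\cap L_t$ takes both values $0$ and $g_\Omega$. This is impossible, since $g_\Omega\geq5$.
\end{proof}

We now construct the book for Theorem \ref{main}. Put
\[
m=8n,\qquad k=2m+2,\qquad q=3m,\qquad g=k+1=16n+3 .
\]
Start with a flat disk in $S^3$ and $k$ small disjoint balls centered on it. In the $i$-th ball, replace the equatorial disk by an unknotted once-punctured torus $B_i$, which divides the ball into an upper and a lower solid torus. Add one more unknotted handle to the disk, away from the balls. The result is a surface $R$ of genus $g$. Let $P$ be the closure of $R\setminus(B_1\cup\dots\cup B_k)$.

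Attach $q$ small unknotted 1-handles to the $i$-th lower solid torus, along the lower hemisphere. The resulting handlebody is bounded by $B_i$ and a surface $A_i$. Join the first $m$ upper solid tori by $m-1$ tubes above $R$, and attach $n+1$ small unknotted 1-handles. The resulting handlebody is bounded by $B_1\cup\dots\cup B_m$ and a connected surface $C$.

The book is $R\cup A_1\cup\dots\cup A_k\cup C$, and its bindings are the curves $\bd B_i$. The regions are $Y_1,\dots,Y_k$ (the handlebodies below $R$), $U$ (the one above $R$), and the remaining region $W$.

In $\wE$, give the superscript $j$ to the lift $R^j=\tau^jR^0$, to the pages at its bindings, and to the regions $Y_i^j$ and $U^j$ adjacent to it. Call these pages \textit{layer} $j$. Let $W^j$ be the lift of $W$ between $R^j$ and $R^{j+1}$. The pages are as follows.
\[
\begin{array}{c|c|c|c|l}
\text{page}&\text{genus}&\text{boundary curves}&x&\text{lies between}\\ \hline
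P^j&1&k+1&k+1&W^{j-1}\text{ and }W^j\\
A_i^j&q&1&2q-1&Y_i^j\text{ and }W^{j-1}\\
B_i^j&1&1&1&Y_i^j\text{ and }U^j\text{ or }W^j\\
C^j&n+1&m&m+2n&U^j\text{ and }W^j
\end{array}
\]

\begin{lemma}
\label{embed}
There is a number $g_1$, depending only on $n$, with the following property. For any $\Lambda$ and any choice of numbers $g_\Omega\geq g_1$, the manifold $X\cup N(K)$ embeds in $S^3$ so that the book is $\Lambda$-rigid, with splittings of genus $g_\Omega$.
\end{lemma}
\begin{proof}
Suppose that $S^3\setminus\mathrm{int}\,\Omega$ contains a properly embedded disk $\Delta$ with non-separating boundary. Then $S^3\setminus\mathrm{int}\,\Omega$ is the union of the complement of $\Omega_0=\Omega\cup N(\Delta)$ and a 1-handle. Since $\bd\Omega_0$ is connected, we can re-embed $S^3\setminus\mathrm{int}\,\Omega$ so that this handle follows any given arc in $\Omega_0$. This replaces $\Omega$ by the exterior of the arc, and does not change the homeomorphism type of anything in the complement of $\Omega$. The Heegaard genus of $\Omega_0$ is at most that of $\Omega$. So Lemma \ref{arc} provides the required splitting as soon as $g_\Omega$ exceeds the Heegaard genus of the original region by $2$.

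For each of $Y_1,\dots,Y_k,U$, take $\Delta$ to span the hole of one of its small unknotted handles. These disks lie in $W\cup X$, so each survives the re-embeddings made for the other regions. Treat $W$ last. Choose a non-separating arc in $P$ with both ends on $\bd E(K)$. Its product with the interval, together with two meridian disks of $N(K)$, is a suitable disk in $X\cup N(K)$.
\end{proof}

We take $g_W=g_U=\ell$ and $g_{Y_i}=G$ for all $i$. First fix $\ell\geq\max\{g_1,g+n\}$ with $2\ell-1\geq m(2q+1)$. Next fix $G\geq\ell$, large enough for the proof of Proposition \ref{upper}; that requirement involves only $X$ and $\ell$. Finally put
\[
h_0=2G+2g+2mq+4n+1,\qquad \Lambda=h_0+4n,
\]
and let $K$ be the knot given by Lemma \ref{embed}.

\begin{proposition}
\label{upper}
There is a regular Morse function $f$ on $E(K)$, without local extrema, such that $h(f)\leq h_0$.
\end{proposition}
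\begin{proof}
Let $S^j$ be the standard surface with one sheet each of $P^j$, $C^j$ and $B_{m+1}^j,\dots,B_k^j$. It is connected and has genus $g+n$. Let $L$ be the cut with frontier $S^0$. We will enlarge $L$ to $\tau L$.

A region $\Omega$ outside the current cut can be added to it \textit{from the inside}, by building its handlebody and then attaching 2-handles. If $\bd\Omega$ is a component of the current frontier, then $\Omega$ can be added \textit{from the outside}, by the dual handles. In both cases the part of the level in $\Omega$ has genus at most $g_\Omega$. The rest of the level does not change, and we call it the \textit{waiting surface}. The stages are:
\begin{enumerate}
\item For $i=1,\dots,m$, add $Y_i^1$ from the inside. The waiting surface consists of $S^0$ and the boundaries of $Y^1_1,\dots,Y^1_{i-1}$. Its total genus is $g+n+(i-1)(q+1)\leq g+n+mq$.
\item Add $U^1$ from the inside. Enlarge the cut within $\wX$ until its frontier is the disjoint union of $S^0$ and $Q=A_1^1\cup\dots\cup A_m^1\cup C^1$. The closed surface $Q$ has genus $mq+n+1$.
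\item Add $Y_{m+1}^1$ from the inside. The waiting surface is $S^0\sqcup Q$, of total genus $g+mq+2n+1$.
\item Add $W^0$ from the inside.
\item For $i=m+2,\dots,k$, let $L^{(i)}$ be the cut whose frontier is obtained from $S^1$ by replacing $B_l^1$ with $A_l^1$ for all $l>i$. Enlarge the cut within $\wX$ to the closure of $L^{(i)}\setminus Y_i^1$, and add $Y_i^1$ from the outside. The waiting surface $\bd L^{(i)}$ has genus $g+n+(k-i)(q-1)\leq g+n+mq$.
\end{enumerate}
We end at $L^{(k)}=\tau L$. For the enlargements within $\wX$, use Morse functions that are chosen once and for all on the abstract manifold $\wX$ and that have no critical points along $\bd\wE$. Then the levels that occur while no $Y_i^1$ is being added have total genus bounded in terms of $X$ and $\ell$. We require $G$ to exceed this bound.

The result is a regular Morse function with the connected level $S^0$, all of whose levels have total genus at most $G+g+mq+2n+1$. By Lemma \ref{extrema} we can remove the local extrema and make all levels connected. Their complexity is then at most $2(G+g+mq+2n+1)-1=h_0$.
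\end{proof}

For the lower bound we need to know the simplest Seifert surfaces for $K$.

\begin{lemma}
\label{layer}
Let $Z$ be a standard surface with an odd number of sheets of $P^j$. Then the sheets in layer $j$ contribute at least $2g-1$ to the sum in \eqref{count}. If moreover $Z$ contains a sheet of some $A_i$ or $C$, in any layer, or more than one sheet of the lifts of $P$, then $c(Z)\geq 2g-1+2n$.
\end{lemma}
\begin{proof}
At each binding the boundary curves of the sheets are joined in pairs. So each of the $k$ bindings of layer $j$ meets a sheet that is not a copy of $P^j$. For a sheet of $B_i$, the number $x$ equals the number of its boundary curves. For a sheet of $A_i$ or $C$, it exceeds that number by at least $2n$. As $x(P)+k=2g-1$ and $x(P)\geq 2n$, both statements follow.
\end{proof}

\begin{lemma}
\label{small}
The knot $K$ has genus $g$. Let $F$ be a connected Seifert surface of genus less than $g+n$. Then $F$ has a lift $F_0$ such that, for the cut with frontier $F_0$, the regions $W^j$ and $U^j$ are low when $j<0$ and high when $j\geq0$, and the regions $Y_i^j$ are low when $j\leq0$ and high when $j>0$.
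\end{lemma}
\begin{proof}
Apply Lemma \ref{reduce} to a lift of $F$. Since $c(F)<2\ell-1$, no region is spanned. The region $W^j$ is low for very negative $j$ and high for very positive $j$. So $Z$ has an odd number of sheets of some $P^j$, and after translating we may assume that $j=0$. By Lemma \ref{layer} we have $c(F)\geq c(Z)\geq 2g-1$. Hence $R$ has minimal genus.

Since $c(Z)<2g-1+2n$, the same lemma shows that $Z$ has no other sheet of a lift of $P$, and no sheet of a lift of $A_i$ or $C$. The statement now follows from Lemma \ref{reduce}(2) and the table.
\end{proof}

\begin{proposition}
\label{lower}
Let $f$ be a regular Morse function on $E(K)$. If a regular level of $f$ contains a Seifert surface $F$ of genus less than $g+n$, then $h(f)\geq h_0+2n-1$.
\end{proposition}
\begin{proof}
Suppose that $h(f)<h_0+2n-1$. Let $F_0$ be as in Lemma \ref{small}, let $F_1=\tau F_0$, and let $M$ be the compact part of $\wE$ between them.

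We first modify $\tilde f$ so that $F_0$ and $F_1$ become entire levels. Choose $b>\max_M|\tilde f|$. On thin collars of $F_0$ and $F_1$ in $M$, the function $\tilde f$ is the collar coordinate. Reparametrize it there so that $F_0$ is at height $-b$ and $F_1$ is at height $b$. Extend the result to a function $\varphi$ on $\wE$ that is less than $-b$ below $F_0$ and greater than $b$ above $F_1$.

For $-b\leq t\leq b$, a regular level of $\varphi$ consists of some components of a level of $\tilde f$, except that the component with boundary may have been replaced by a copy of $F$. Every Seifert surface has complexity at least $2g-1$, and $c(F)\leq 2g-1+2n-2$. So the sublevel sets $L_t$ of $\varphi$ satisfy
\begin{equation}
\label{slack}
c(\bd L_t)\leq h(f)+2n-2\leq\Lambda .
\end{equation}

By Lemma \ref{small}, each of $Y_1^1,\dots,Y_k^1$ is high for $L_{-b}$ and low for $L_b$. By Lemma \ref{span} each is spanned during an interval of time. Choose generic times in these $k=2m+2$ intervals, all distinct, and let $t$ be the $(m+1)$-st of them in increasing order. Then for the cut $L_t$:
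\begin{itemize}
\item one of the $Y_i^1$ is spanned, $m$ others are low, and the remaining $m+1$ are high;
\item $W^{-1}$ is low, since it is low for $L_{-b}$;
\item $W^1$ and $U^1$ are high, since they are high for $L_b$.
\end{itemize}
Let $Z$ be the standard surface given by Lemma \ref{reduce} for $L_t$. We claim that
\begin{equation}
\label{claim}
c(\bd L_t)\geq(2G-1)+(2g-1)+m(2q+1).
\end{equation}
The spanned region $Y_i^1$ accounts for the first term.

\textit{Case 1: another region is spanned.} That region contributes at least $2\ell-1\geq m(2q+1)$. Also $Z$ is the frontier of a cut, so it has an odd number of sheets of some $P^j$, and $c(Z)\geq2g-1$ by Lemma \ref{layer}. This gives \eqref{claim}.

In the remaining cases no other region is spanned. So Lemma \ref{reduce}(2) applies, and it suffices to show that $c(Z)\geq 2g-1+m(2q+1)$.

\textit{Case 2: $W^0$ is low.} Then $Z$ contains a sheet of $P^1$, and a sheet of $A_i^1$ for each of the $m+1$ high regions $Y_i^1$. Since $2q-1\geq k+2m$, we get
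\[
c(Z)\geq(k+1)+(m+1)(2q-1)\geq(2k+1)+m(2q+1),
\]
and $2k+1=2g-1$.

\textit{Case 3: $W^0$ is high.} Then $Z$ has an odd number of sheets of $P^0$, so layer $0$ contributes at least $2g-1$. In layer $1$, the surface $Z$ contains a sheet of $A_i^1$ for each of the $m$ low regions $Y_i^1$, and these contribute $m(2q-1)$. It remains to find a further $2m$ in \eqref{count}.

The regions $W^0$, $W^1$ and $U^1$ are all high. So $Z$ has an even number of sheets of $P^1$ and an even number of sheets of $C^1$. If it has any, they contribute at least $2m$, because $x(P)\geq m$ and $x(C)\geq m$. If it has none, then each component of $Z$ that contains a sheet of $A_i^1$ is closed, and consists of that sheet and one more sheet of $A_i^1$ or $B_i^1$. The second sheet contributes at least $1$, and the closed component contributes $1$. These components are different for different $i$, so we again gain $2m$.

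This proves \eqref{claim}. Together with \eqref{slack} it gives
\[
h(f)\geq 2G+2g+2mq+m-2n=h_0+m-6n-1=h_0+2n-1,
\]
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The knot $K$ is hyperbolic by Lemma \ref{hyp}, and it has genus $16n+3$ by Lemma \ref{small}. A circular thin position $f$ satisfies $h(f)\leq h_0$ by Proposition \ref{upper}. So by Proposition \ref{lower} none of its regular levels contains a Seifert surface of genus less than $g(K)+n$.
\end{proof}

\section{Circular width of connected sums}
\label{section4}

We recall a construction from \cite[Section 4.1]{MG}. For $i=1,2$, let $f_i$ be a regular Morse function on $E(K_i)$, and let $R_i$ be the Seifert surface in one of its regular levels. Start from the boundary connected sum of $R_1$ and $R_2$, attach the handles of $f_1$ along the first summand, and then attach those of $f_2$ along the second. This is the \textit{induced decomposition} of $E(K_1\sharp K_2)$. Its levels include the boundary connected sum of each level of $f_1$ with $R_2$, and of each level of $f_2$ with $R_1$. So the largest entry in its width is at least
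\begin{equation}
\label{sum}
\max\{\,h(f_1)+2\,\mathrm{genus}(R_2),\ h(f_2)+2\,\mathrm{genus}(R_1)\,\}.
\end{equation}
Equality holds when $R_1$ and $R_2$ are entire levels. If $f_1$ and $f_2$ have no local extrema, then neither does the induced decomposition.

\begin{theorem}
\label{additive}
Let $K$ be the knot of Theorem \ref{main}. There is a hyperbolic knot $K'$ such that no decomposition of $E(K\sharp K')$ induced by circular thin positions of $E(K)$ and $E(K')$ is thin. The largest entry in the width of any such decomposition exceeds the largest entry of $cw(E(K\sharp K'))$ by at least $2n-1$.
\end{theorem}

We need a second summand of small genus and large width.

\begin{lemma}
\label{second}
For every sufficiently large $G'$ there is a hyperbolic knot $K'$ with a genus one Seifert surface $R'$ such that:
\begin{enumerate}
\item every regular Morse function $f'$ on $E(K')$ has $h(f')\geq 2G'$;
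\item there is a regular Morse function $f_0'$ without local extrema, with $R'$ as a level, such that $h(f_0')\leq 2G'+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the book whose only page is a once-punctured torus $R'$. It has a single region $W'$. As in the last step of the proof of Lemma \ref{embed}, we can embed it so that it is $(2G'+1)$-rigid with $g_{W'}=G'$. The resulting knot $K'$ is hyperbolic by Lemma \ref{hyp}.

For (1), we may assume that $h(f')\leq2G'+1$. By Lemma \ref{span}, some sublevel set of $\tilde f'$ spans a lift of $W'$. The surface $Z$ of Lemma \ref{reduce} contains a sheet, so the corresponding level has complexity at least $(2G'-1)+1$.

For (2), start from a lift of $R'$ and add the next lift of $W'$ from the inside. Then pass to the next lift of $R'$ by a fixed Morse function in $\wX$. For large $G'$, all levels have total genus at most $G'+1$. Now apply Lemma \ref{extrema}.
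\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
By Lemma \ref{extrema} there is a regular Morse function $f_0$ on $E(K)$, without local extrema, that has the genus $g$ surface $R$ as a level. Take $K'$ from Lemma \ref{second}, with $2G'\geq h(f_0)$. By \eqref{sum}, the decomposition induced by $f_0$ and $f_0'$, starting from $R$ and $R'$, has largest entry at most $2G'+2g+1$. So the same bound holds for the largest entry of $cw(E(K\sharp K'))$.

Now consider a decomposition induced by circular thin positions. By Theorem \ref{main}, it starts from a Seifert surface for $K$ of genus at least $g+n$. By \eqref{sum} and Lemma \ref{second}(1), its largest entry is at least $2G'+2g+2n$. This exceeds the bound above by $2n-1$.
\end{proof}

\end{document}
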